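\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SA}{{\mathscr A}}
\newcommand{\SAl}{{\mathscr A}_{\ell}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\en}{{\mathfrak e}}
\newcommand{\derQ}{{\mathsf Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Irrational Hall conductance of gapped quantum lattice systems}
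\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that every real number is the Hall conductance of a gapped state of a spin system on $\ZZ^2$. This disproves the rationality conjecture in the generality in which it is stated by Artymowicz, Kapustin and Yang. The Hamiltonians have finite range, the interactions and charges are uniformly bounded, and the conductance varies continuously along a uniformly gapped family. The on-site spaces are finite-dimensional but not of bounded dimension: the site $x$ carries $O(1+|x|)$ neutral qubits. To construct these states, we prove that any $U(1)$-invariant gapped state in the plane can be gauged without closing the gap or changing the Hall conductance, if the electric field is allowed to grow exponentially with distance. For finite-range Hamiltonians this rate is optimal, since an electric field of subexponential growth forces the Hall conductance to vanish.
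\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

The zero-temperature Hall conductance of interacting particles on an infinite lattice can be defined from the ground state alone. One needs a finite-dimensional Hilbert space $V_x$ for each site $x\in\ZZ^2$, bounded integer charges $n_x$, and a $U(1)$-invariant state $\omega$ which is gapped for some local Hamiltonian. From these data one obtains a real number $\nu(\omega)$ which is constant on symmetric phases \cite{KS20,KS22}. Artymowicz, Kapustin and Yang \cite{AKY} identified this number, along with its non-abelian and higher-dimensional versions, as an obstruction to making the symmetry of $\omega$ local.

The definition does not say which numbers occur. For free fermions $2\pi\nu$ is an integer, and for the fractional quantum Hall states it is rational. Section 6.3 of \cite{AKY} ends with the long-standing conjecture that $2\pi\nu(\omega)$ is rational for every $U(1)$-invariant gapped state of a quantum lattice system. In that paper the spaces $V_x$ are finite-dimensional, and no uniform bound on their dimensions is imposed. Such a bound is not needed to define $\nu$ or to prove its invariance. The question is then whether locality and the gap are enough to quantize it.

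To see how quantization could fail, suppose that the charge obeys a Gauss law $n=\dv E$, where $E$ is an integer-valued electric field on the edges. For any real number $\theta$, the expression
\begin{equation}\label{eq:idea}
 q=\dv\lfloor\theta E\rfloor=\theta n-\dv\big(\theta E-\lfloor\theta E\rfloor\big)
\end{equation}
is again a conserved integer charge. It is bounded, however large $E$ may be. It differs from $\theta n$ by the divergence of a bounded field, so its Hall conductance should be $\theta^2$ times that of $n$.

The difficulty is to find a gapped state to which this applies. If $E$ is uniformly bounded, the Hall conductance of $n$ is zero. Physically, a $U(1)$ gauge field in the plane is expected to confine, to be screened, or to have a massless photon. There is one more possibility. If the fluctuations of $E$ grow exponentially with the distance from the origin, the photon acquires a gap, much as a massless field does in a linear dilaton background, while the charges stay deconfined.

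\subsection{Main Results and Outline}

Our main result, Theorem \ref{thm:main}, is that the conjecture is false. For any $\Theta>0$ we construct a spin system on $\ZZ^2$ with a fixed on-site $U(1)$ action, and a family of invariant gapped states $\omega_\theta$, $0\le\theta\le\Theta$, such that
\begin{equation}
 2\pi\nu(\omega_\theta)=\theta^2 .
\end{equation}
The opposite sign occurs too, so every real number is a Hall conductance. The Hamiltonians have finite range. Their range, strength and gap are controlled uniformly in $\theta$, and each of their terms depends smoothly on $\theta$. Once the symmetry is forgotten, all the states $\omega_\theta$ belong to a single phase.

The construction rests on a general result about gauging. Theorem \ref{thm:gauge} couples an arbitrary $U(1)$-invariant gapped state in the plane to an integer electric field of at most exponential growth. The resulting state is gapped, obeys the Gauss law exactly, and has the original Hall conductance. Theorem \ref{thm:obstruction} shows that, for finite-range Hamiltonians, a Gauss law with subexponential growth implies $\nu=0$. Together they locate the point at which Hall conductance ceases to obstruct a Gauss law.

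The examples have a limitation which should be stated plainly. The charged degrees of freedom have bounded dimension, but the neutral ones do not: we only have $\log\dim V_x\le C(1+|x|)$. We do not decide the narrower conjecture in which $\sup_x\dim V_x<\infty$. What we show is that any proof of it has to use control of the on-site dimension. Lieb--Robinson bounds, quasi-adiabatic continuation and the local Lie systems of \cite{AKY} are insensitive to that dimension, and so cannot suffice.

The paper is organized as follows. Section \ref{sec:prelim} gives the formulas for $\nu$ that we use, and a variational criterion for a gap. Section \ref{sec:gauging} proves the two theorems on gauging. Section \ref{sec:irrational} makes (\ref{eq:idea}) precise and proves the main theorem. Appendix \ref{app:photon} contains the estimate which gives the photon its gap.

\subsection{Related work}

Quantization has been proved under several additional hypotheses. The conductance is an integer for a unique gapped ground state on a torus \cite{HM} and for invertible states in the plane \cite{KS20}. It is rational if the degeneracy on the torus is finite \cite{BBDF}, or if there are finitely many anyon types in a suitable sense \cite{BCFO,Drouot}. Our examples show that such hypotheses cannot simply be dropped in the setting of \cite{AKY}. They do not affect arguments which use a bound on the on-site dimension, such as the proof of the area law in \cite{OAI}.

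Irrational charges appear in Coulomb phases \cite{MS}, and irrational braiding appears in three-dimensional stacks described by infinite-component Chern--Simons theory \cite{iCS}. Filling a band with fractionally charged fermions coupled to a finite gauge group is the idea of \cite{LBKS}, and (\ref{eq:idea}) can be viewed as a version of it for the gauge group $U(1)$. Solvable models with integer or rational Hall conductance and infinite-dimensional sites were given in \cite{DW,HC}. Our plaquette terms are of Rokhsar--Kivelson type \cite{RK}, and we remove fermions by the method of \cite{ZC}.

\section{Gapped states and their Hall conductance}\label{sec:prelim}

In this section we recall the setting of \cite{KS22,AKY}. We then express the Hall conductance through currents, show that it can be computed at infinity, and give a criterion for a sum of positive terms to have a gapped ground state.

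\subsection{Observables and Hamiltonians}

The lattice is $\ZZ^2$. We write $|x|=|x_1|+|x_2|$, and $B_r(x)$ for the square of side $2r$ centered at $x$. Each site carries a finite-dimensional $\ZZ_2$-graded Hilbert space $V_x$. If every $V_x$ is purely even, we speak of a spin system. The algebras of local and quasi-local observables are $\SAl$ and $\SA$. States vanish on odd observables. We denote the GNS vector of a state $\omega$ by $\Omega$, and put $\Var_\omega(a)=\omega(a^*a)-|\omega(a)|^2$.

\begin{definition}
A family of even observables $a_i$, attached to sites $x_i$, is uniformly almost local (UAL) if there is a function $F$, decaying faster than any power, such that
\begin{equation}
 \|a_i\|\le F(0),\qquad \dist\big(a_i,\SA(B_r(x_i))\big)\le F(r).
\end{equation}
A Hamiltonian is a formal sum $H=\sum_i h_i$ of a self-adjoint UAL family with boundedly many terms per site. It has finite range if the terms can be chosen with supports of bounded diameter. A state $\omega$ is gapped if for some $H$ and some $\Delta>0$
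\begin{equation}\label{eq:gap}
 \omega(a^*[H,a])\ge\Delta\Var_\omega(a),\qquad a\in\SAl .
\end{equation}
\end{definition}

Two formal sums are identified if they have the same commutators with local observables. The derivations $i[H,\cdot\,]$ are exactly the UAL derivations of \cite{AKY}, by Appendix A of that paper.

A charge is a uniformly bounded family of even self-adjoint operators $n_x$ on $V_x$ with integer spectrum. We write $N_X=\sum_{x\in X}n_x$, and call an observable neutral if it is fixed by the resulting $U(1)$ action. If $\omega$ is invariant, averaging the terms of $H$ over $U(1)$ preserves (\ref{eq:gap}) and does not enlarge their supports. We therefore write $H=\sum_x h_x$ with neutral $h_x$.

We will use the following standard facts; see \cite[Section 2.3 and Appendix A]{AKY} and \cite{KS22}. A gapped state is pure. In its GNS representation the dynamics $\tau_t$ of $H$ has a generator with a simple eigenvalue $0$, and with the rest of its spectrum in $[\Delta,\infty)$. Fix a real even Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $[-\Delta/2,\Delta/2]$, and put
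\begin{equation}\label{eq:filters}
\begin{gathered}
 \cJ(a)=\int w(t)\tau_t(a)\,dt,\qquad \cK(a)=\int v(t)\tau_t(a)\,dt,\\
 v(t)=-\sgn(t)\int_{|t|}^\infty w(s)\,ds .
\end{gathered}
\end{equation}
Then $\cJ$ and $\cK$ send UAL families to UAL families, $\Omega$ is an eigenvector of $\cJ(a)$, and
\begin{equation}\label{eq:JK}
 a-\cJ(a)=\cK(i[H,a]).
\end{equation}
None of these statements involves the dimensions of the $V_x$.

\subsection{Currents}

\begin{definition}
A current is a UAL family of neutral self-adjoint observables $k_{xy}=-k_{yx}$, with $k_{xy}$ attached to $x$, whose norms decay uniformly faster than any power of $|x-y|$. We put
\begin{equation}
 \dv k(x)=\sum_y k_{xy},\qquad K_X=\sum_{x\in X,\ y\notin X}k_{xy}.
\end{equation}
The current is adapted to $\omega$ if $\Omega$ is an eigenvector of $n_x-\dv k(x)$ for every $x$.
\end{definition}

By antisymmetry, $N_X-K_X=\sum_{x\in X}(n_x-\dv k(x))$ as formal sums. For an adapted current, this gives
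\begin{equation}\label{eq:preserve}
 \omega([N_X-K_X,a])=0
\end{equation}
for every almost local observable $a$. Every invariant gapped state has an adapted current, namely
\begin{equation}\label{eq:standard}
 k_{xy}=\cK\big(i[h_y,n_x]-i[h_x,n_y]\big).
\end{equation}
Indeed, $n_x-\dv k(x)=\cJ(n_x)$ by (\ref{eq:JK}) and the neutrality of $h_x$.

For $z\in\ZZ^2$ let $A=\{x:x_1>z_1\}$ and $B=\{x:x_2>z_2\}$. If $k$ and $l$ are currents, the sums $[K_A,L_B]$, $[K_A,N_B]$ and $[N_A,L_B]$ converge absolutely. Their terms decay rapidly away from $z$, uniformly in $z$. For the last two sums this uses neutrality, which allows us to replace $N_B$ by $-N_{B^c}$ and $N_A$ by $-N_{A^c}$.

\begin{prop}\label{prop:formula}
Let $\omega$ be an invariant gapped state. For every adapted current $k$ and every $z$, the invariant of \cite[Section 6.3]{AKY} is
\begin{equation}\label{eq:nu}
 \nu(\omega)=i\omega([K_A,K_B])=i\omega([K_A,N_B])=i\omega([N_A,K_B]).
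\end{equation}
\end{prop}

\begin{proof}
The three expressions agree by (\ref{eq:preserve}), applied term by term. Let $U_1,\dots,U_4$ be the quadrants determined by $A$ and $B$, numbered counterclockwise from $U_1=A\cap B$. The derivations $\derQ_j=i[N_{U_j}-K_{U_j},\cdot\,]$ are $U(1)$-invariant, preserve $\omega$, are localized on $U_j$, and add up to the generator of the symmetry. By \cite[Sections 6.2 and 6.3]{AKY}, any such decomposition gives $\nu=2ic_{12}$, where $c_{jj'}=\omega([\derQ_j,\derQ_{j'}])$. Moreover $c_{13}=c_{24}=0$, since opposite quadrants have a bounded meet.

Invariance of $\derQ_1$ gives $\sum_jc_{1j}=0$, so $c_{41}=c_{12}$. Hence
\begin{equation}
 \nu=i\omega([\derQ_1+\derQ_4,\derQ_1+\derQ_2])=-i\omega([N_A-K_A,N_B-K_B]).
\end{equation}
Expanding the last commutator and using $[N_A,N_B]=0$ gives (\ref{eq:nu}).
\end{proof}

It is enough for a current to be adapted at infinity.

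\begin{lemma}\label{lem:infinity}
Let $\omega$ be an invariant gapped state, and let $l$ be a current such that $\Var_\omega(n_x-\dv l(x))\to0$ as $|x|\to\infty$. Then
\begin{equation}
 \nu(\omega)=\lim_{|z|\to\infty}i\omega([N_A,L_B]).
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be adapted. By (\ref{eq:preserve}) we have $\omega([N_A,L_B])=\omega([K_A,L_B])$, so
\begin{equation}
 \nu(\omega)-i\omega([N_A,L_B])=i\sum_{x\in A,\ y\notin A}\omega([k_{xy},N_B-L_B]).
\end{equation}
The summand decays rapidly in $|x-z|+|y-z|$, uniformly in $z$. It therefore suffices to show that it tends to zero when $x-z$ and $y-z$ are fixed. It equals $\sum_{u\in B}\omega([k_{xy},n_u-\dv l(u)])$, and these terms decay rapidly in $|u-x|$, again uniformly. Each of them tends to zero by the Cauchy--Schwarz inequality and the hypothesis.
\end{proof}

\subsection{Constructing gapped states}

\begin{lemma}\label{lem:operations}
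Each of the following operations turns an invariant gapped state $\omega$ into an invariant gapped state with the same $\nu$. The new gap is at least $\min(\Delta,1)$, and finite range is preserved.
\begin{enumerate}[i)]
\item Adding neutral degrees of freedom in an even pure product state.
\item Applying a finite-depth circuit of even gates which commute with every $n_x$.
\item Replacing $V_x$ by the range of an even projection $\Pi_x$ which commutes with $n_x$ and satisfies $\omega(\Pi_x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $i)$, add to $H$ the on-site projections onto the complements of the new vectors, and keep the same adapted current. In $ii)$, conjugate both $H$ and the current. In $iii)$, compress the terms of both. If $a$ is a local observable of the smaller system, the vectors $\Omega$, $a\Omega$ and $a^*a\Omega$ lie in the range of every $\Pi_x$. Compression therefore changes neither side of (\ref{eq:gap}). For the same reason the compressed current is adapted, and $\omega([K_A,N_B])$ is unchanged.
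\end{proof}

The next lemma lets us work with states that are only approximate ground states, as long as the total error is small.

\begin{lemma}\label{lem:variational}
Let $H=\sum_ib_i$ be a Hamiltonian with $b_i\ge0$. Let $\pi$ be a representation of $\SA$, and put $\en(\xi)=\sum_i\langle\xi,\pi(b_i)\xi\rangle$. Suppose that a unit vector $\Psi'$, a vector $\Psi$, and numbers $0<2\epsilon<\gamma$ satisfy $\en(\Psi')\le\epsilon$ and
\begin{equation}\label{eq:lower}
 \en(\xi)\ge\gamma\big(\|\xi\|^2-|\langle\Psi,\xi\rangle|^2\big)-\epsilon\|\xi\|^2,\qquad \xi\in\cD:=\pi(\SAl)\Psi' .
\end{equation}
Then the closure of $\en|_\cD$ has a unit minimizer $\Omega$, unique up to a phase, and $\en(\Omega)\le\epsilon$. The corresponding vector state satisfies (\ref{eq:gap}) with $\Delta=\gamma-2\epsilon$.
\end{lemma}

\begin{proof}
The inequality $\|b^{1/2}-c^{1/2}\|\le\|b-c\|^{1/2}$ for positive operators shows that the family $b_i^{1/2}$ is UAL. Hence for $a\in\SAl$
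\begin{equation}\label{eq:formbound}
 \en(\pi(a)\xi)\le2\|a\|^2\en(\xi)+2\|\xi\|^2\sum_i\|[b_i^{1/2},a]\|^2,
\end{equation}
and the last sum is finite. Thus $\en$ is finite on $\cD$. It is closable, because it is a sum of bounded positive forms. By (\ref{eq:formbound}), local observables preserve the domain of the closure.

Consider the associated self-adjoint operator on $\overline\cD$. Its first min-max value $E_0$ is at most $\epsilon$. By (\ref{eq:lower}), its second min-max value is at least $\gamma-\epsilon$. So $E_0$ is a simple isolated eigenvalue. Let $\Omega$ be a unit eigenvector and $\omega$ its state. Omitting $\pi$, we have
\begin{align}
 \omega(a^*[H,a])&=\en(a\Omega)-\en(a^*a\Omega,\Omega)=\en(a\Omega)-E_0\|a\Omega\|^2\notag\\
 &\ge(\gamma-2\epsilon)\Var_\omega(a).\qedhere
\end{align}
\end{proof}

\section{Gauging a gapped state}\label{sec:gauging}

In this section we determine how large an electric field has to be in order to coexist with a gap and a nonzero Hall conductance. We first state the two results. We then construct the gauge field, couple it to matter, and prove them in turn.

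Orient the edges of $\ZZ^2$ upwards and to the right, and let $|e|$ be the norm of the initial vertex of $e$. For a function $E$ on edges, $\dv E(x)$ is the sum over the edges leaving $x$ minus the sum over the edges entering $x$.

\begin{definition}
An electric field for a state $\omega$ is a family of even self-adjoint observables $E_e$, each supported on the endpoints of $e$ and commuting with every $n_x$, which obeys the Gauss law
\begin{equation}\label{eq:gauss}
 (\dv E(x)-n_x)\Omega=0,\qquad x\in\ZZ^2 .
\end{equation}
\end{definition}

A state with an electric field is automatically $U(1)$-invariant. Indeed, if $a$ is local and $X$ is a large square, then $N_X\Omega$ equals the flux through the boundary of $X$ applied to $\Omega$. This flux commutes with $a$, so $\omega([N_X,a])=0$.

\begin{theorem}\label{thm:gauge}
Let $\psi$ be a $U(1)$-invariant gapped state on $\ZZ^2$. There are integers $M_e\le Ce^{C|e|}$ with the following property. Add at the initial vertex of each edge a neutral even space $\CC^{2M_e+1}$, on which $E_e=\mathrm{diag}(-M_e,\dots,M_e)$. Then the enlarged system has a gapped state $\omega$ such that:
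\begin{enumerate}[i)]
\item $E$ is an electric field for $\omega$;
\item $\nu(\omega)=\nu(\psi)$;
\item if $\psi$ is the Fock state of a bounded, gapped, finite-range one-particle Hamiltonian, and $n_x$ is the particle number, then $\omega$ is gapped for a Hamiltonian of finite range.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:obstruction}
Let $\omega$ be gapped for a Hamiltonian of finite range. If it has an electric field with $\log(1+\|E_e\|)=o(|e|)$, then $\nu(\omega)=0$.
\end{theorem}

\subsection{The gauge field}\label{sec:field}

It is convenient to begin with a copy of $\ell^2(\ZZ)$ on each edge, and to truncate only at the end. Let $E_e$ be multiplication by the coordinate, and let $U_e$ raise it by one. For a finitely supported integer function $c$ on edges put $U^c=\prod_eU_e^{c_e}$. For a face $p$ put $T_p=U^{\partial p}$. An observable is gauge-invariant if it commutes with every $G_x=\dv E(x)-n_x$. We refer to the observables of the original system as matter observables.

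\subsubsection*{Coordinates}

Label each face by its lower left corner $p=(p_1,p_2)$. We arrange the faces into a tree with root $(0,0)$. The parent of $p$ is obtained by moving $p_2$ one step towards zero if $p_2\ne0$, and by moving $p_1$ one step towards zero otherwise. The depth of $p$ is $|p|$, and a face other than the root has at most three children.

For $p\neq0$ let $e(p)$ be the edge which $p$ shares with its parent. Put $y_p=\pm E_{e(p)}$, with the sign chosen so that $T_p$ raises $y_p$. Then $T_p$ lowers $y_{p'}$ by one for each child $p'$ of $p$, and leaves the remaining $y$'s unchanged.

The edges $e(p)$ are all the horizontal edges, together with the vertical edges between the rows $x_2=0$ and $x_2=1$. The other edges form vertical half-lines. Given $n$, $y$ and an integer function $g$ on vertices, the equation $\dv E=n+g$ can be solved by moving outwards along these half-lines. It expresses each $E_e$ as an integer linear combination of finitely many $n_x$, $y_p$ and $g(x)$. Thus $(n,E)\mapsto(n,y,g)$ is a linear bijection.

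Fix an integer $W\ge2$, to be chosen large later, and put
\begin{equation}
 W_p=400^{|p|}\,W,\qquad f_p(y)=c_p\,e^{-|y|/2W_p},
\end{equation}
where $c_p>0$ normalizes $f_p$ in $\ell^2(\ZZ)$. Let $\cF$ be the infinite tensor product of the spaces $\ell^2(\ZZ)$, $p\ne0$, with reference vector $\Phi=\bigotimes_pf_p$. Let $(\cH_\psi,\Omega_\psi)$ be the GNS space and vector of $\psi$. Define
\begin{equation}
 \cH=\bigoplus_g\cH_g,\qquad \cH_g=\cH_\psi\otimes\cF,
\end{equation}
where $g$ runs over the finitely supported integer functions on $\ZZ^2$.

The change of coordinates gives a representation $\pi$ of the enlarged algebra on $\cH$. The operator $E_e$ acts as the linear combination described above. The operator $U_e$ adds $\dv\delta_e$ to $g$, and also shifts $y_p$ if $e=e(p)$. Every local matter observable is a finite sum of observables $a$ with a definite charge pattern $\rho$, meaning that $[n_x,a]=\rho(x)a$ for all $x$. Such an $a$ acts on $\cH_\psi$ and subtracts $\rho$ from $g$. These operators obey the required commutation relations, and $G_x$ acts as $g(x)$. We will usually omit $\pi$.

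\subsubsection*{Plaquette terms}

The configurations of $E$ on the four edges of a face $p$ split into orbits under $T_p$. On each orbit consider the unit vector proportional to $\prod_{p'}f_{p'}(y_{p'})$, where $p'$ runs over the faces with $e(p')\subset\partial p$. These faces are $p$, unless it is the root, and its children. Let $P_p$ be the projection onto the closed span of these vectors.

The projection $P_p$ is gauge-invariant and is supported on $\partial p$. In the representation $\pi$ it acts only on the variables $y_{p'}$ just listed, and $P_p\Phi=\Phi$. Along an orbit, the logarithm of the defining vector changes by at most $2/W_p$ per step. Therefore
\begin{equation}\label{eq:flat}
 \|(T_p^{\pm1}-1)P_p\|\le4/W_p .
\end{equation}
The exponential growth of $W_p$ is what makes the plaquette terms gapped. In Appendix \ref{app:photon} we prove the following.

\begin{prop}\label{prop:photon}
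For every $\phi\in\cF$,
\begin{equation}
 \sum_p\langle\phi,(1-P_p)\phi\rangle\ge\tfrac12\big(\|\phi\|^2-|\langle\Phi,\phi\rangle|^2\big).
\end{equation}
\end{prop}

We will also need a truncated version of $\Phi$. Let $f'_p$ be the normalized restriction of $f_p$ to $|y|\le W_p^2$, and let $\Phi'=\bigotimes_pf'_p$. If $S$ is the unit shift on $\ell^2(\ZZ)$, then
\begin{equation}\label{eq:shift}
 \|f'_p-f_p\|+\|(S-1)f_p\|+\|(S-1)f'_p\|\le C/W_p .
\end{equation}
In particular $\Phi'\in\cF$, and $\|(1-P_p)\Phi'\|\le C/W_p$. Until $W$ is fixed, constants denoted by $C$ are independent of it.

\subsection{Coupling to matter}

We first replace the Hamiltonian of $\psi$ by a sum of positive terms. No novelty is claimed here. The filtering is due to Kitaev \cite[Appendix D]{Kitaev}, and we recall a similar passage to positive terms from \cite{OAI}.

\begin{lemma}\label{lem:positive}
There is a UAL family of neutral matter observables $h_x^+\ge0$ with $h_x^+\Omega_\psi=0$ such that
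\begin{equation}\label{eq:positive}
 \sum_x\psi(a^*h_x^+a)\ge\Delta\Var_\psi(a)
\end{equation}
for every local matter observable $a$.
\end{lemma}

\begin{proof}
Put $\tilde h_x=\cJ(h_x)-\psi(h_x)$, so that $\tilde h_x\Omega_\psi=0$. By (\ref{eq:JK}), $h_x-\cJ(h_x)=\sum_y\cK(i[h_y,h_x])$. The summand is antisymmetric in $x$ and $y$, so $\sum_x\tilde h_x=H$ as formal sums. Hence $\sum_x\psi(a^*\tilde h_xa)=\psi(a^*[H,a])$.

Now take $h_x^+=(\tilde h_x^2)^{1/2}\ge\tilde h_x$. This family is UAL by the inequality for square roots used in Lemma \ref{lem:variational}.
\end{proof}

Next we attach Wilson lines. Fix a site $x$. Join every site $u$ to $x$ by moving first vertically and then horizontally, and regard this path as a function on edges. For a finitely supported integer function $\rho$ on sites, let $c_x(\rho)$ be the sum of these paths with multiplicities $\rho(u)$. If $\sum_u\rho(u)=0$, then $\dv c_x(\rho)=\rho$.

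For a neutral matter observable $a$ supported in $B_r(x)$, define
\begin{equation}\label{eq:Gamma}
 \Gamma_x(a)=ZaZ^*,\qquad Z=\sum_n\Pi_n\,U^{c_x(n)} .
\end{equation}
Here $n$ runs over the charge configurations in $B_r(x)$, and $\Pi_n$ is the corresponding spectral projection. If $a$ has charge pattern $\rho$, then $\Gamma_x(a)=aU^{c_x(\rho)}$. So $\Gamma_x(a)$ is independent of $r$, gauge-invariant, and supported in $B_r(x)$.

The map $\Gamma_x$ is an isometric $*$-homomorphism which fixes every $n_u$. Local approximations to a neutral observable can be made neutral by averaging. Thus $\Gamma_x$ extends by continuity, and $(\Gamma_x(a_x))_x$ is UAL whenever $(a_x)_x$ is.

The following lemma says that the Wilson lines have a small total effect on $\Phi$, and no effect at infinity.

\begin{lemma}\label{lem:wilson}
Let $(a_x)$ be a UAL family of neutral matter observables.
\begin{enumerate}[i)]
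\item There are numbers $\delta_x$, with $\sum_x\delta_x\to0$ as $W\to\infty$, such that
\begin{equation}
 \|(\Gamma_x(a_x)-a_x\otimes1)(\xi\otimes\Phi)\|\le\delta_x\|\xi\|,\qquad\xi\in\cH_\psi .
\end{equation}
The same bound holds with $\Phi'$ in place of $\Phi$.
\item For fixed $W$ and every unit vector $\Xi\in\cH_0$, as $|x|\to\infty$,
\begin{equation}
 \|(\Gamma_x(a_x)-a_x\otimes1)\Xi\|\to0,\qquad \langle\Xi,(a_x\otimes1)\Xi\rangle-\psi(a_x)\to0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$. Suppose first that $a$ is supported in $B_r(x)$. On $\cH_0$, the operator $\Gamma_x(a)$ acts as $\tilde Z(a\otimes1)\tilde Z^*$, where $\tilde Z=\sum_n\Pi_n\otimes S^{c_x(n)}$ and $S^c$ shifts each $y_p$ by $\pm c_{e(p)}$. The function $c_x(n)$ is supported on $C(1+r)^2$ edges and is bounded by $C(1+r)^2$. By (\ref{eq:shift}),
\begin{equation}
 \|(\tilde Z^{\pm1}-1)(\xi\otimes\Phi)\|\le\eta(x,r)\|\xi\|,\qquad
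 \eta(x,r)=\frac{C(1+r)^4}{W\,400^{\max(0,\,|x|-2r-2)}} ,
\end{equation}
and likewise for $\Phi'$. Since $\tilde Za\tilde Z^*-a=\tilde Za(\tilde Z^*-1)+(\tilde Z-1)a$, the desired bound holds for $a$ with the constant $2\eta(x,r)\|a\|$.

For general $a_x$, approximate within the radius $r=r_0+\lfloor|x|/4\rfloor$. This gives $\delta_x=CF(r)+C\eta(x,r)$. The sum over $x$ of the first term is small when $r_0$ is large. For fixed $r_0$, the sum of the second term is $O(1/W)$.

$ii)$. The vectors $\xi\otimes\phi$, where $\phi$ differs from $\Phi$ in finitely many factors, span a dense subspace. The estimate above applies to such a vector once $B_r(x)$ avoids those factors. This proves the first limit. Every weak limit point of $a_x$ as $|x|\to\infty$ commutes with all matter observables, and is a scalar because $\psi$ is pure. Hence $a_x-\psi(a_x)\to0$ weakly, which proves the second limit.
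\end{proof}

For free fermions, the sum of the $\Gamma_x(h_x^+)$ differs from a finite-range Hamiltonian only by terms which are controlled by the magnetic flux.

\begin{lemma}\label{lem:fock}
Let $\psi$ be as in Theorem \ref{thm:gauge} $iii)$. The $h_x^+$ in Lemma \ref{lem:positive} can be chosen so that, as formal sums,
\begin{equation}\label{eq:fock}
 \sum_x\Gamma_x(h_x^+)=H_{\rm hop}+\sum_pD_p .
\end{equation}
Here $H_{\rm hop}$ has finite range, and $(D_p)$ is a UAL family of gauge-invariant self-adjoint observables. There is a constant $C_0$, independent of $W$, with $\|D_p\|\le C_0$ and $2\|D_pP_p\|\le C_0/W_p$.
\end{lemma}

\begin{proof}
Let $t$ be the one-particle Hamiltonian, with $|t|\ge\Delta$ and with the negative spectrum filled. Write $t=s_+^2-s_-^2$, where $s_\pm$ are the square roots of its positive and negative parts. Their kernels decay exponentially, by the Combes--Thomas estimate.

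Let $c_{x\alpha}$ be the annihilation operators. Put $a=s_+c$ and $b=s_-c$, and define
\begin{equation}
 h_x^+=\sum_\alpha\big(a_{x\alpha}^*a_{x\alpha}+b_{x\alpha}b_{x\alpha}^*\big).
\end{equation}
This operator is positive and annihilates $\Omega_\psi$. Up to a constant it equals $\sum_{u,u'}c_u^*\,m_x(u,u')\,c_{u'}$, where
\begin{equation}
 m_x(u,u')=s_+(u,x)s_+(x,u')-s_-(u,x)s_-(x,u').
\end{equation}
Since $\sum_xm_x=t$, the formal sum of the $h_x^+$ is the second quantization of $t$. This gives (\ref{eq:positive}).

Choose shortest paths $\gamma_{uu'}=-\gamma_{u'u}$ from $u$ to $u'$, and put
\begin{equation}
 H_{\rm hop}=\sum_{u,u'}c_u^*\,t(u,u')\,c_{u'}\,U^{\gamma_{uu'}} .
\end{equation}
Then
\begin{equation}\label{eq:difference}
 \sum_x\Gamma_x(h_x^+)-H_{\rm hop}=\sum_{x,u,u'}c_u^*\,m_x(u,u')\,c_{u'}\big(U^{c_x(\delta_u-\delta_{u'})}-U^{\gamma_{uu'}}\big).
\end{equation}
Let $\ell=|x-u|+|x-u'|$. The two paths in a summand differ by the boundary of a signed sum of at most $C\ell^3$ faces in $B_\ell(x)$. Telescoping, we can write their difference in (\ref{eq:difference}) as a sum of at most $C\ell^3$ terms $\pm U^c(T_p-1)$ with $\dv c=\delta_u-\delta_{u'}$.

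Now collect the terms with a given $p$. Since $\|m_x(u,u')\|\le Ce^{-\ell/C}$, the right side of (\ref{eq:difference}) becomes $\sum_pX_p(T_p-1)$. The family $(X_p)$ is UAL, gauge-invariant and independent of $W$, and $X_p$ commutes with $T_p$. These rearrangements are valid because the commutators with any local observable converge absolutely.

The left side of (\ref{eq:difference}) is self-adjoint, so we may take for $D_p$ the self-adjoint part of $X_p(T_p-1)$. As $X_p$ and $X_p^*$ commute with $T_p$, the bound on $D_pP_p$ follows from (\ref{eq:flat}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauge}}

In the situation of $iii)$, take $h_x^+$, $D_p$ and $C_0$ from Lemma \ref{lem:fock}. Otherwise use Lemma \ref{lem:positive}, and put $D_p=0$ and $C_0=0$. Consider three families of gauge-invariant terms:
\begin{equation}\label{eq:terms}
 \Gamma_x(h_x^+),\qquad \mathbf 1[G_x\ne0],\qquad b_p=(1+C_0)(1-P_p)-D_p+C_0/W_p .
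\end{equation}
We have $\|D_p-(1-P_p)D_p(1-P_p)\|\le2\|D_pP_p\|$, and so
\begin{equation}\label{eq:bp}
 1-P_p\le b_p\le(1+2C_0)(1-P_p)+2C_0/W_p .
\end{equation}
Thus all the terms are positive. Let $\en$ be the sum of their quadratic forms on $\cH$. Put
\begin{equation}
 \Psi=\Omega_\psi\otimes\Phi,\qquad\Psi'=\Omega_\psi\otimes\Phi',\qquad\gamma=\min(\Delta,\tfrac12),
\end{equation}
where both vectors are taken in $\cH_0$.

\subsubsection*{Energy estimates}

Let $\delta_x$ be the numbers of Lemma \ref{lem:wilson} for the family $h_x^+$. Since $h_x^+\Omega_\psi=0$, that lemma and (\ref{eq:bp}) give
\begin{equation}\label{eq:upper}
 \en(\Psi')\le\sum_x\delta_x+C\sum_pW_p^{-1}.
\end{equation}

For the lower bound, let $\cD'$ be the linear span of the vectors $a\Omega_\psi\otimes\phi\in\cH_g$, with $a$ local and with $\phi$ and $g$ arbitrary. The terms (\ref{eq:terms}) preserve each $\cH_g$. For $g\ne0$, the second family alone gives $\en(\xi)\ge\|\xi\|^2$ on $\cH_g$.

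On $\cH_0$ let $\Pi=1\otimes|\Phi\rangle\langle\Phi|$, and decompose $\Gamma_x(h_x^+)$ into blocks with respect to $\Pi$. The block on the range of $\Pi$ is within $\delta_x$ of $h_x^+$. The off-diagonal part has norm at most $\delta_x$, and the remaining block is positive. Therefore
\begin{equation}
 \Gamma_x(h_x^+)\ge(h_x^+\otimes1)\Pi-2\delta_x .
\end{equation}
For $\xi\in\cD'\cap\cH_0$, the vector $\Pi\xi$ has the form $a\Omega_\psi\otimes\Phi$ with $a$ local. Thus (\ref{eq:positive}), (\ref{eq:bp}) and Proposition \ref{prop:photon} give
\begin{equation}
 \en(\xi)\ge\Delta\big(\|\Pi\xi\|^2-|\langle\Psi,\xi\rangle|^2\big)+\tfrac12\|(1-\Pi)\xi\|^2-2\sum_x\delta_x\,\|\xi\|^2 .
\end{equation}
Now fix $W$ so large that the right side of (\ref{eq:upper}) and $2\sum_x\delta_x$ are both at most $\epsilon=\gamma/4$. Then $\en(\Psi')\le\epsilon$, and the inequality in (\ref{eq:lower}) holds for all $\xi\in\cD'$.

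\subsubsection*{Truncation}

In the vector $\Psi'$ we have $g=0$ and $|y_p|\le W_p^2$. Solving the Gauss law along the vertical half-lines shows that $|E_e|\le M_e$ in this vector, for integers $M_e\le Ce^{C|e|}$.

Let $\cC$ be the compression of observables to the subspaces $|E_e|\le M_e$. It is a positive unital contraction which does not enlarge supports. Let $P_{\rm tr}$ be the projection onto the subspace of $\cH$ on which all these inequalities hold. This subspace contains $\Psi'$. It carries a representation of the finite-dimensional lattice system described in the theorem, in which $\cC(b)$ acts as $P_{\rm tr}\,b\,P_{\rm tr}$.

Let $H'$ be the sum of the compressions of the terms (\ref{eq:terms}). It is a Hamiltonian with positive terms, and its quadratic form is the restriction of $\en$. Local observables of the truncated system send $\Psi'$ into $\cD'$, because each $E_e$ involves only finitely many of the charges $n_x$. Lemma \ref{lem:variational} therefore applies, with the vectors $\Psi'$ and $P_{\rm tr}\Psi$. It gives a unit vector $\Omega$ whose state $\omega$ satisfies (\ref{eq:gap}) for $H'$ with gap $\gamma/2$.

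Fermion parity and the operators $G_x$ preserve the space $\cD$ of that lemma and commute with the terms of $H'$. By uniqueness, $\Omega$ is an eigenvector of each of them. In particular $\omega$ is even. Since $\en(\Omega)<1$, the eigenvalue of every $G_x$ is zero. So $\Omega\in\cH_0$, and $i)$ holds.

In the situation of $iii)$, the $D_p$ cancel by (\ref{eq:fock}), and as formal sums
\begin{equation}
 H'=\cC\Big(H_{\rm hop}+(1+C_0)\sum_p(1-P_p)+\sum_x\mathbf 1[G_x\ne0]\Big).
\end{equation}
This Hamiltonian has finite range, which proves $iii)$.

\subsubsection*{The Hall conductance}

Let $k$ be a current adapted to $\psi$. Define a current of the truncated system by
\begin{equation}
 l_{xy}=\tfrac12\,\cC\big(\Gamma_x(k_{xy})+\Gamma_y(k_{xy})\big).
\end{equation}
Put $r_x=n_x-\dv k(x)$ and $\lambda_x=\psi(r_x)$. We apply the first limit in Lemma \ref{lem:wilson} $ii)$ to $k_{xy}$ with $y-x$ fixed, and then sum over $y$ by dominated convergence. As $P_{\rm tr}\Omega=\Omega$, this gives
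\begin{equation}
 \|(n_x-\dv l(x)-\lambda_x)\Omega\|\le\|((r_x-\lambda_x)\otimes1)\Omega\|+o(1).
\end{equation}
The right side tends to zero by the second limit in that lemma, applied to $(r_x-\lambda_x)^2$, whose expectation in $\psi$ is zero. So $l$ satisfies the hypothesis of Lemma \ref{lem:infinity}.

Both $\cC$ and the maps $\Gamma_x$ commute with $[N_A,\cdot\,]$. Lemma \ref{lem:wilson} $ii)$ therefore shows that
\begin{equation}
 \omega([N_A,l_{xy}])-\psi([N_A,k_{xy}])\to0
\end{equation}
as $|z|\to\infty$ with $x-z$ and $y-z$ fixed. Summing over $x\in B$ and $y\notin B$ by dominated convergence, we obtain
\begin{equation}
 \nu(\omega)=\lim_{|z|\to\infty}i\omega([N_A,L_B])=\lim_{|z|\to\infty}i\psi([N_A,K_B])=\nu(\psi).
\end{equation}
This proves $ii)$ and completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:obstruction}}

We use a filter whose errors are exponentially small at a prescribed scale. For a large integer $R$, let $w_R$ be the multiple of $w(t)e^{-t^2/R}$ with integral one. Define $v_R$, $\cJ_R$ and $\cK_R$ from it as in (\ref{eq:filters}). The Fourier transform of $w_R$ is a Gaussian convolution of that of $w$, so it is $O(e^{-cR})$ outside $(-\Delta,\Delta)$. Also $v_R\to v$ pointwise, and $|v_R(t)|\le F(|t|)e^{-t^2/R}$ for a fixed rapidly decaying $F$.

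Put $z=(R,0)$, $Y=[-R,R]^2$ and $X=[0,2R]\times[1,R]$. Let $\mathcal E$ be the sum of $E_e$ over the edges entering $X$ from below. By hypothesis $\|\mathcal E\|\le e^{o(R)}$.

Let $\kappa_y=\cK_R(i[h_y,N_Y])$. It vanishes unless $y$ is within a bounded distance of the boundary of $Y$. We have
\begin{equation}
 N_Y-\sum_y\kappa_y=\cJ_R(N_Y),\qquad \|(\cJ_R(N_Y)-\omega(N_Y))\Omega\|\le CR^2e^{-cR}.
\end{equation}
Since $\mathcal E$ commutes with $N_Y$, it follows that
\begin{equation}\label{eq:small}
 \sum_y\omega([\kappa_y,\mathcal E])\to0\qquad(R\to\infty).
\end{equation}

By the Lieb--Robinson bound and the Gaussian decay of $v_R$, each $\kappa_y$ is within $Ce^{-cR}$ of an even observable $\kappa'_y$ supported in $B_{R/8}(y)$. We may replace $\kappa_y$ by $\kappa'_y$ in (\ref{eq:small}). If $y\notin B_{R/4}(z)$, then $\kappa'_y$ commutes with $\mathcal E$. If $y\in B_{R/4}(z)$, the support of $\kappa'_y$ meets only the bottom side of $X$. Summing (\ref{eq:gauss}) over $X$ then gives
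\begin{equation}
 \omega([\kappa'_y,\mathcal E])=-\omega([\kappa'_y,N_X])=-\omega([\kappa'_y,N_B]).
\end{equation}
For these $y$ we also have $[h_y,N_Y]=-[h_y,N_A]$. Returning to $\kappa_y$ costs another exponentially small error, so
\begin{equation}\label{eq:almostnu}
 \sum_{y\in B_{R/4}(z)}\omega\big([\cK_R(i[h_y,N_A]),N_B]\big)\to0 .
\end{equation}

For the current (\ref{eq:standard}), regrouping terms gives $K_A=\sum_y\cK(i[h_y,N_A])$. By the Lieb--Robinson bound and neutrality, the sum $\sum_y\|[\tau_t(i[h_y,N_A]),N_B]\|$ grows at most polynomially in $t$. For fixed $t$, its terms decay rapidly in $|y-z|$. Both statements are uniform in $z$. Dominated convergence now shows that the left side of (\ref{eq:almostnu}) differs by $o(1)$ from $\omega([K_A,N_B])=-i\nu(\omega)$. Hence $\nu(\omega)=0$. \qed

\section{Irrational Hall conductance}\label{sec:irrational}

In this section we prove the main theorem. We apply Theorem \ref{thm:gauge} to a Chern insulator, use the Gauss law to remove the fermions, and then rescale the charge.

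\begin{theorem}\label{thm:main}
Let $\Theta>0$ and $\varsigma=\pm1$. There is a spin system on $\ZZ^2$ with
\begin{equation}
 \log\dim V_x\le C(1+|x|),
\end{equation}
a uniformly bounded charge $q_x$, and invariant Hamiltonians $H_\theta$ and states $\omega_\theta$, $0\le\theta\le\Theta$, with the following properties.
\begin{enumerate}[i)]
\item The range of $H_\theta$ and the norms of its terms are bounded uniformly in $\theta$. The state $\omega_\theta$ satisfies (\ref{eq:gap}) for $H_\theta$, with a constant $\Delta>0$ independent of $\theta$.
\item Each term of $H_\theta$, and each expectation $\omega_\theta(a)$ with $a\in\SAl$, is a smooth function of $\theta$.
\item The Hall conductance is $2\pi\nu(\omega_\theta)=\varsigma\,\theta^2$.
\end{enumerate}
In particular, every real number equals $2\pi\nu(\omega)$ for some $U(1)$-invariant gapped state $\omega$.
\end{theorem}

Since two different charges now appear, we write $\nu(\omega;n)$ and $\nu(\omega;q)$ to distinguish their conductances.

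\subsection{Removing the fermions}

\begin{lemma}\label{lem:spin}
For $\varsigma=\pm1$ there is a spin system with a charge $n$, and a state $\omega$ which is gapped for a finite-range Hamiltonian, such that $2\pi\nu(\omega;n)=\varsigma$. Each $V_x$ is the product of a space of bounded dimension, on which $n_x$ acts, and two edge spaces as in Theorem \ref{thm:gauge}. The operators $E_e$ form an electric field for $\omega$.
\end{lemma}

\begin{proof}
For a gapped Fock state, $2\pi\nu$ is the Chern number up to a fixed sign \cite[Section 6.3]{AKY}, \cite[Appendix C.3]{Kitaev}. Haldane's two-band model \cite{Haldane} has finite range and realizes both signs, so we can choose such a state $\psi$ with $2\pi\nu(\psi)=\varsigma$. Apply Theorem \ref{thm:gauge} to it.

For each edge $e$ and each endpoint $x$ of $e$, add at $x$ a neutral fermionic mode $d_{e,x}$ in its vacuum state. For an edge $e$ from $x$ to $y$, apply the gate which is the identity if $E_e$ is even, and which is
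\[
 i(d_{e,x}+d_{e,x}^*)(d_{e,y}+d_{e,y}^*)
\]
if $E_e$ is odd. These gates are even. They commute with one another and with all $n_u$ and $E_{e'}$.

In the resulting state, the fermion parity at $x$ equals $(-1)^{n_x+\dv E(x)}$, which is $1$ by the Gauss law. We can therefore restrict every site to its even subspace, and we obtain a spin system. By Lemma \ref{lem:operations}, the three steps preserve gappedness, finite range and $\nu$. They also preserve the Gauss law.
\end{proof}

\subsection{Rescaling the charge}

Let $\omega$ be the state of Lemma \ref{lem:spin}. We implement (\ref{eq:idea}) with a smooth substitute for the floor function. Fix a smooth real function $\chi$, supported in $(-1,1)$, such that $\chi(0)=1$ and $\sum_{j\in\ZZ}\chi(j-s)^2=1$ for all $s\in\RR$. Choose an integer $m\ge\Theta\sup_x\|n_x\|+4$.

For each edge add a register with an integer coordinate $J_e$, where $|J_e|\le\Theta M_e+1$. For each vertex add a register with a coordinate $q_x\in\{-m,\dots,m\}$. All the new registers start in the state $|0\rangle$ and are neutral with respect to $n$. We now apply two layers of gates.

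The first layer consists of on-site unitaries $u_e(\theta)$, commuting with $E_e$, such that
\begin{equation}
 u_e(\theta)\big(|E\rangle\otimes|0\rangle\big)=|E\rangle\otimes\zeta_E(\theta),\qquad \zeta_E(\theta)=\sum_j\chi(j-\theta E)|j\rangle .
\end{equation}
They can be chosen smooth in $\theta$. Indeed, $\zeta=\zeta_E$ is a smooth real unit vector with $\zeta(0)=|0\rangle$. So on each eigenspace of $E_e$ we can solve $\dot u=(|\dot\zeta\rangle\langle\zeta|-|\zeta\rangle\langle\dot\zeta|)u$ with $u(0)=1$.

The second layer adds $\dv J(x)$ to $q_x$ modulo $2m+1$, at every vertex. These gates commute with one another and do not depend on $\theta$. Let $\omega_\theta$ be the resulting state and $\Omega_\theta$ its GNS vector.

\begin{prop}\label{prop:rescale}
The state $\omega_\theta$ is gapped and is invariant under the charge $q$, and
\begin{equation}
 \nu(\omega_\theta;q)=\theta^2\,\nu(\omega;n).
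\end{equation}
\end{prop}

\begin{proof}
All the gates commute with every $n_x$ and every $E_e$. By Lemma \ref{lem:operations}, $\omega_\theta$ is gapped and $\nu(\omega_\theta;n)=\nu(\omega;n)$. The Gauss law $\dv E=n$ still holds.

In the state $\omega_\theta$ we have $|J_e-\theta E_e|<1$, and hence $|\dv J(x)|\le\theta\|n_x\|+4\le m$. The reduction modulo $2m+1$ thus has no effect, and
\begin{equation}
 (\dv J(x)-q_x)\Omega_\theta=0 .
\end{equation}
So $J$ is an electric field for the charge $q$. In particular $\omega_\theta$ is invariant under $q$.

Now put
\begin{equation}
 R_e=(J_e-\theta E_e)\,\mathbf 1\big[\,|J_e-\theta E_e|\le1\,\big].
\end{equation}
These operators have norm at most one. They commute with one another and with all $n_x$ and $q_x$. We regard them as a current, by setting $R_{xy}=-R_{yx}=R_e$ for an edge $e$ from $x$ to $y$. The two Gauss laws give
\begin{equation}\label{eq:qn}
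 \big(q_x-\theta n_x-\dv R(x)\big)\Omega_\theta=0 .
\end{equation}

Let $k$ be a current adapted to $\omega_\theta$ for the charge $n$. Averaging it over the $U(1)$ action generated by $q$, we may assume that it is neutral for both charges. By (\ref{eq:qn}), the current $\theta k+R$ is adapted to $\omega_\theta$ for the charge $q$. Proposition \ref{prop:formula} gives
\begin{equation}
 \nu(\omega_\theta;q)=i\omega_\theta\big([\theta K_A+R_A,\ \theta K_B+R_B]\big).
\end{equation}
Here $[R_A,R_B]=0$. By (\ref{eq:preserve}) we have $\omega_\theta([K_A,R_B])=\omega_\theta([N_A,R_B])=0$, and in the same way $\omega_\theta([R_A,K_B])=0$. The remaining term is $\theta^2\nu(\omega_\theta;n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the system and the states just constructed, with the charge $q$. The bound on $\dim V_x$ follows from $M_e\le Ce^{C|e|}$.

To define $H_\theta$, start with the finite-range Hamiltonian of $\omega$, and add the projections $1-|0\rangle\langle0|$ for the new registers. Conjugate the sum by the two layers of gates, and average each term over the $U(1)$ action generated by $q$. Conjugation and averaging preserve (\ref{eq:gap}) and do not increase the norms of the terms. They enlarge supports by a bounded amount, independent of $\theta$. This proves $i)$.

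Each term of $H_\theta$, and each local expectation in $\omega_\theta$, involves finitely many of the smooth functions $u_e(\theta)$. This proves $ii)$. Finally, $iii)$ follows from Lemma \ref{lem:spin} and Proposition \ref{prop:rescale}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} is consistent with the invariance of $\nu$ along the smooth paths of \cite{AKY}. Those paths have UAL generators, whereas the norm of $\dot u_e(\theta)$ grows with $M_e$. Thus the smoothness in $ii)$ holds term by term and is not uniform in space.
\end{remark}

All the states $\omega_\theta$ are obtained from one state by finite-depth circuits, and a finite-depth circuit is a locally generated automorphism. Since $\nu$ is an invariant of symmetric phases, we also get the following.

\begin{corollary}
There is a spin system on $\ZZ^2$ with an on-site $U(1)$ action, in which a single gapped phase contains continuum many distinct $U(1)$-invariant gapped phases. Each of them contains a ground state of a finite-range Hamiltonian.
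\end{corollary}

\appendix

\section{The gap of the plaquette terms}\label{app:photon}

In this appendix we prove Proposition \ref{prop:photon}. Dividing vectors by $\Phi$ identifies $\cF$ with $L^2(\mu)$, where $\mu$ is the product measure under which $y_p$ has law $f_p^2$. Introduce heights by $u_0=0$ and $u_p=u_{\bar p}+y_p$, where $\bar p$ is the parent of $p$. For $p\neq0$, the projection $P_p$ becomes the conditional expectation given all the heights other than $u_p$. We discard the positive term belonging to the root.

If two faces are not adjacent in the tree, their projections act on disjoint sets of the variables $y$, and so they commute. For adjacent faces we have the following estimate.

\begin{lemma}\label{lem:angle}
If $p\neq0$ and $p'$ is a child of $p$, then $\|P_pP_{p'}-P_p\wedge P_{p'}\|\le1/8$.
\end{lemma}

\begin{proof}
Put $\lambda=400$. Given the other heights, the law of $s=u_p-u_{\bar p}$ is proportional to
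\begin{equation}
 \exp\Big(-\frac{|s|}{W_p}-\sum_j\frac{|s-t_j|}{\lambda W_p}\Big).
\end{equation}
The sum is over the at most three children $j$ of $p$, and $t_j=u_j-u_{\bar p}$. Changing $u_{p'}$ multiplies this weight by $e^{V(s)}$, where $V$ has Lipschitz constant at most $2/(\lambda W_p)$.

Let $\mu_\sigma$, $0\le\sigma\le1$, be the probability law obtained by using the factor $e^{\sigma V}$. On either side of zero, the logarithm of its weight decreases by at least $(1-3/\lambda)/W_p\ge1/(2W_p)$ per step. Comparison with a geometric distribution gives $\mu_\sigma(|s|)\le1+2W_p\le3W_p$. Thus for every set $I\subset\ZZ$
\begin{equation}
 \Big|\frac{d}{d\sigma}\mu_\sigma(I)\Big|=|\mathrm{Cov}_{\mu_\sigma}(\mathbf 1_I,V)|\le\mu_\sigma\big(|V-V(0)|\big)\le\frac6\lambda .
\end{equation}
So any change of $u_{p'}$ changes the conditional law of $u_p$ by at most $6/\lambda$ in total variation.

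Now condition on all the heights other than $u_p$ and $u_{p'}$. The operator $P_{p'}P_p$ maps functions of $u_p$ to functions of $u_p$. By the preceding estimate, it multiplies the oscillation of a bounded function by at most $6/\lambda$. On functions of $u_p$ it agrees with the positive operator $P_{p'}P_pP_{p'}$.

Bounded functions are dense, so the spectral theorem shows that this positive operator has norm at most $6/\lambda$ on the orthogonal complement of the constants. It follows that $P_p\wedge P_{p'}$ is the projection onto the constants, and that $\|P_pP_{p'}-P_p\wedge P_{p'}\|^2\le6/\lambda<1/64$. This bound is uniform in the conditioning.
\end{proof}

\begin{lemma}\label{lem:kernel}
The only vectors in $\cF$ fixed by every $P_p$, $p\ne0$, are the multiples of $\Phi$.
\end{lemma}

\begin{proof}
Such a vector corresponds to a function $f\in L^2(\mu)$ which is unchanged when any one height is shifted. By truncating its values, we may assume that $f$ is bounded.

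Fix $p\ne0$ and $R>|p|$. Raise by one the heights of $p$ and of all its descendants of depth less than $R$. This raises $y_p$ by one, lowers $y_j$ by one for the descendants $j$ of depth $R$, and changes nothing else. Hence, almost surely,
\begin{equation}
 f(y+\delta_p)=f\Big(y+\sum_j\delta_j\Big).
\end{equation}
There are at most $4R$ such descendants. By (\ref{eq:shift}), the shift on the right changes $\mu$ by at most $CR/400^R$ in total variation. Approximating $f$ by functions of finitely many variables, we see that the right side converges to $f(y)$ in $L^1(\mu)$ as $R\to\infty$.

So $f$ is unchanged by shifting any single $y_p$. By Kolmogorov's zero-one law, it is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:photon}]
Put $Q_p=1-P_p$. For any two orthogonal projections $P$ and $P'$, with complements $Q$ and $Q'$, one has \cite[Lemma 6.3]{FNW}
\begin{equation}
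 QQ'+Q'Q\ge-\|PP'-P\wedge P'\|\,(Q+Q').
\end{equation}
Let $H_R=\sum_{0<|p|\le R}Q_p$. In $H_R^2$, the products belonging to non-adjacent faces are positive. Each face has at most four neighbors in the tree, so Lemma \ref{lem:angle} gives $H_R^2\ge(1-\tfrac48)H_R$. Therefore
\begin{equation}
 H_R\ge\frac12\Big(1-\bigwedge_{0<|p|\le R}P_p\Big).
\end{equation}
As $R\to\infty$, the projections on the right decrease strongly to $|\Phi\rangle\langle\Phi|$, by Lemma \ref{lem:kernel}. This proves the proposition.
\end{proof}

\end{document}
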